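\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\EMD}{EMD}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{Fair Representation $k$-Median: Tight Dependence on the Number of Groups and a Constant Factor for Exact Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair representation $k$-median, $n$ points belong to $\ell$ disjoint groups, and group $j$ must make up between an $\alpha_j$ and a $\beta_j$ fraction of every cluster. Dai, Makarychev and Vakilian gave an $O(\log k)$-approximation in time $n^{O(\ell)}$ and asked whether polynomial time is possible for unbounded $\ell$.

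We obtain an $O(\log k)$-approximation in time $k^{O(\ell)}\poly(n)$, and we answer their question negatively. Approximation within $n^{1/2-\eps}$ is NP-hard, and under the Exponential Time Hypothesis it is impossible in time $h(\ell)\,n^{o(\ell)}$ for any function $h$. For exact fairness, where $\alpha_j=\beta_j$, we give a constant-factor approximation in polynomial time, for any number of groups and any proportions. Neither algorithm violates any fairness constraint.
\end{abstract}

\section{Introduction}
When clusters determine who receives which offer or service, one would like every protected group to be represented in each of them. Chierichetti et al.~\cite{CKLV} formalized this requirement for two groups. The following general form is due to Bera et al.~\cite{Bera} and Bercea et al.~\cite{Bercea}.

\begin{definition}[fair representation $k$-median]\label{def:fair}
The input is a set $X$ of $n$ points in a metric space, partitioned into groups $X_1,\dots,X_\ell$, rationals $0\le\alpha_j\le\beta_j\le1$, and an integer $k\ge2$. A set $C\subseteq X$ is \emph{fair} if $\alpha_j|C|\le|C\cap X_j|\le\beta_j|C|$ for all $j$. The task is to partition $X$ into at most $k$ fair clusters and choose a center for each, minimizing the total distance from the points to their centers. The optimal cost is denoted by $\OPT$.
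\end{definition}

A disjoint union of fair sets is fair. So an instance is feasible exactly when $X$ is fair, which we assume.

The algorithms of \cite{Bera,Bercea} have constant ratios but violate the constraints additively. Without violations, a constant ratio is known in time exponential in $k$~\cite{BFS}. Dai, Makarychev and Vakilian~\cite{DMV} gave an $O(\log k)$-approximation in time $n^{O(\ell)}$, as did Wu, Feng and Wang~\cite{WFW}. The former paper ends with the following question.
\begin{quote}
\emph{Can an $O(\log k)$-approximation be found in polynomial time when the number of groups is unbounded?}
\end{quote}
It also studies an important special case.

\begin{definition}[exact fairness]
An instance has \emph{exact} constraints if $\alpha_j=\beta_j=|X_j|/n$ for all $j$. We then write $\alpha_j=f_j/f$, where $f$ is the least common denominator.
\end{definition}

For this case, \cite{DMV} obtains ratio $O(\log k)$ in time $(kf)^{O(\ell)}\log n+\poly(n)$. Polynomial-time constant ratios were known when all groups have the same size~\cite{Bohm}, and for the $k$-center objective~\cite{RS,Bercea}. To our knowledge, no polynomial-time ratio $o(\log k)$ was known for arbitrary proportions, even with two groups.

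\paragraph{Other Related Work.}
In \emph{pairwise} fair clustering, the sizes of any two groups in a cluster must be within a factor $t$. Bandyapadhyay et al.~\cite{BCF} gave an $O(k^2\ell t)$-approximation for this problem and proved strong inapproximability for \emph{overlapping} groups. Vakilian~\cite{Vak} recently obtained ratio $O(\log k)$ in polynomial time. He notes that this does not improve the theorem of~\cite{DMV}, and leaves open whether his method extends to Definition~\ref{def:fair}.

\subsection{Our Results}
Approximation ratios hold in expectation, and hence with high probability after repetition.

\paragraph{General Representation Fairness.}
Like~\cite{DMV}, we fix $k$ centers and embed them into a tree. Their dynamic program stores every possible vector of group counts for each subtree. Ours stores only vectors close to the original counts. When an optimal solution deviates more, it is expensive enough that we can afford an additive error. For that situation we combine the surrogate cost and top-down repair of Vakilian~\cite{Vak} with a proximity argument in the style of Cook et al.~\cite{CGST}.

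\begin{theorem}\label{thm:general}
Fair representation $k$-median has a randomized $O(\log k)$-approximation algorithm with running time $k^{O(\ell)}\poly(n)$.
\end{theorem}

The exponent is optimal up to a constant factor, even for far worse ratios. ETH denotes the Exponential Time Hypothesis.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$. It is NP-hard to approximate fair representation $k$-median within $n^{1/2-\eps}$, even with disjoint groups and a tree metric. Under ETH, no algorithm achieves this ratio in time $h(\ell)\,n^{o(\ell)}$, for any function $h$.
\end{theorem}

The same reduction excludes randomized algorithms under the randomized versions of these assumptions.

\paragraph{Exact Representation Fairness.}
Here we remove both the logarithmic ratio and the exponential running time. We reduce the problem to finding a cheap flow whose net outflows are prescribed modulo one, and solve that problem by repeated improvement. From a flow of cost $g$ we construct a forest of length about $g$ whose contraction makes the flow much cheaper. We then show that an instance spanned by a forest can be solved with an additive error that is a small fraction of the forest's length. Together these steps halve $g$, up to an additive term of the order of the optimum.

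\begin{theorem}\label{thm:exact}
Exactly fair $k$-median has a randomized polynomial-time $O(1)$-approximation algorithm. Neither the ratio nor the degree of the polynomial depends on $k$, $\ell$ or $f$.
\end{theorem}

For general $\alpha,\beta$ and fixed $\ell$ we do not improve the ratio $O(\log k)$; see Section~\ref{sec:conc}.

\section{Preliminaries}
\paragraph{Profiles.}
We write $\|\cdot\|$ for the $\ell_1$-norm. The \emph{profile} of a set of points is its vector of group counts. Let $\Delta=\{\rho:\alpha\le\rho\le\beta,\ \sum_j\rho_j=1\}$. The set $F$ of fair profiles consists of the integer points of the sets $s\Delta$, $s\ge0$. It contains $0$ and is closed under addition.

\paragraph{Flows.}
Graphs may have parallel edges, and $|H|$ is the total length of a subgraph $H$. A flow $\varphi$ assigns a real value to each arbitrarily oriented edge. Its vector of net outflows is $\partial\varphi$, and its cost is $|\varphi|=\sum_e\len(e)|\varphi_e|$. Let $\EMD_G(a)$ be the least cost of a flow in $G$ with $\partial\varphi=a$. If $a$ is integral, the minimum is attained by an integral flow. Cycle decompositions of a circulation always follow its direction on every edge.

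We use three known results.

\begin{theorem}[Fakcharoenphol, Rao and Talwar~\cite{FRT}]\label{thm:frt}
For a metric on at most $k$ points, one can sample in polynomial time a rooted tree with these points as leaves, such that no distance shrinks and each distance grows by a factor $O(\log k)$ in expectation. All leaves have the same depth. The edges from a node $u$ to its children have a common length $\lambda_u$, which drops by a factor $4$ from each level to the next.
\end{theorem}
(The factor $4$ is obtained from the usual factor $2$ by skipping every other level.)

\begin{theorem}[prize-collecting clustering; Bateni, Hajiaghayi and Marx~\cite{BHM}]\label{thm:pc}
Given a graph with edge lengths and vertex potentials $\pi\ge0$, one can find in polynomial time a forest $B$ with $|B|\le2\sum_u\pi(u)$ and the following property. For every subgraph $H$ there is a vertex set $Q$ with $\pi(Q)\le|H|$, such that any two vertices outside $Q$ that are connected in $H$ are connected in $B$.
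\end{theorem}

\begin{theorem}[Haussler, Littlestone and Warmuth~\cite{HLW,Hau}]\label{thm:hlw}
In a finite set family of VC-dimension at most $d$, join two sets if they differ in exactly one element. The resulting graph has an orientation with all out-degrees at most $d$.
\end{theorem}

\section{Algorithm for General Constraints}
\subsection{Location Consolidation and Tree Embedding}
This step follows \cite{Bera,Bercea,DMV}. Let $L$ be the set of centers of a constant-factor approximation for ordinary $k$-median~\cite{CGTS}. Let $v(u)$ be the profile of the points whose nearest center is $u\in L$. A \emph{solution} is a map $w:L\to F$ with $\sum_uw(u)=\sum_uv(u)$. Its cost is $\sum_j\EMD(v_j-w_j)$, measured in the complete graph on $L$.

\begin{claim}\label{clm:cons}
Some solution costs $O(\OPT)$. A solution of cost $c$ yields a fair clustering of cost $c+O(\OPT)$.
\end{claim}
\begin{proof}
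Moving every point to its nearest center costs $O(\OPT)$. Following integral optimal flows from there proves the second statement. For the first, send each optimal cluster to the member of $L$ nearest to its center. A point $p$ with nearest center $u\in L$ and optimal center $o$ then moves from $u$ by at most $2d(u,o)\le2d(p,u)+2d(p,o)$.
\end{proof}

Apply Theorem~\ref{thm:frt} to $L$. It now suffices to find an $O(1)$-approximate solution on the tree. For a node $u$, let $w(u)$ and $v(u)$ denote sums over the leaves below $u$, and put
\[
\cost_u(w)=\sum_{p}\lambda_p\sum_{c\text{ child of }p}\|w(c)-v(c)\|,
\]
where $p$ ranges over the internal nodes of the subtree of $u$. At the root, this is the cost of $w$ in the tree metric. For $t\in F$, let $\opt(u,t)$ be the least value of $\cost_u(w)$ over assignments of fair profiles to the leaves below $u$ with $w(u)=t$. For internal $u$, the triangle inequality gives
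\begin{equation}\label{eq:top}
\lambda_u\|t-v(u)\|\le\opt(u,t).
\end{equation}

Set $R=2k^2\ell$. A ball of radius $r$ contains at most $2^\ell\binom{r+2\ell}{\ell}$ integer points, for integer $r$ and any real center. This is $k^{O(\ell)}$ for $r\le kR$.

\subsection{A Solver with Additive Error}
\begin{lemma}\label{lem:coarse}
Given an internal node $u$ and $t\in F$ with $\|t\|\le n$, one can find in time $k^{O(\ell)}\poly(n)$ an assignment with $w(u)=t$ and $\cost_u(w)=O(\opt(u,t)+R\lambda_u)$.
\end{lemma}

Assume $t\ne0$. Let $s$ assign nonnegative integer sizes, with sum $\|t\|$, to the leaves below $u$, and extend $s$ to internal nodes by summation. Let $P(s)$ be the polytope of real assignments $y$ with $y(i)\in s(i)\Delta$ at every leaf $i$ and $y(u)=t$. Define
\[
\LB(s)=\sum_p\lambda_p\sum_{c\text{ child of }p}\dist\bigl(v(c),s(c)\Delta\bigr),
\]
with distances in the $\ell_1$-norm. If $s^*$ is the size vector of an optimal assignment, then $\LB(s^*)\le\opt(u,t)$.

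\begin{claim}\label{clm:round}
If $P(s)$ contains an integer point $w^0$, then from $w^0$ and any $y\in P(s)$ one can compute an integer point $w\in P(s)$ with $\sum_i\|w(i)-y(i)\|\le R$.
\end{claim}
\begin{proof}
The matrix $w^0-y$ has zero row and column sums, so it is a circulation in the bipartite graph of leaves and groups. Write it as $\sum_Z\gamma_ZZ$, using at most $k\ell$ simple cycles, each with at most $2k$ edges. Take $w=w^0-\sum_Z\lfloor\gamma_Z\rfloor Z$. It has the right row and column sums and lies entrywise between $y$ and $w^0$. Its distance from $y$ is at most $2k\cdot k\ell$.
\end{proof}

\begin{claim}\label{clm:repair}
Some $y\in P(s)$ has $\cost_u(y)\le16\LB(s)+12\lambda_u\|t-v(u)\|$.
\end{claim}
\begin{proof}
Work top-down from $y(u)=t$. Suppose $y(p)\in s(p)\Delta$ is fixed. For each child $c$, let $y^0(c)$ be a point of $s(c)\Delta$ nearest to $v(c)$, and let $A=\sum_c\|y^0(c)-v(c)\|$. Choose $y(c)\in s(c)\Delta$ to minimize
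\[
\sum_c\|y(c)-y^0(c)\|+3\|\delta\|,\qquad\text{where }\delta=\sum_cy(c)-y(p).
\]

We claim that $\delta=0$. Otherwise $\delta_j>0>\delta_{j'}$ for some $j,j'$, since the coordinates of $\delta$ sum to zero. Then some child $c$ has a proportion vector $\rho=y(c)/s(c)$ with $\rho_j>\alpha_j$, and some child $c'$ has a proportion vector $\rho'$ with $\rho'_{j'}<\beta_{j'}$. If $\rho_{j'}<\beta_{j'}$, shift a small amount $\eta$ from coordinate $j$ to $j'$ in $c$. If not, then $\rho_{j'}>\rho'_{j'}$, so $\rho_i<\rho'_i$ for some $i$. Shift $\eta$ from $j$ to $i$ in $c$, and from $i$ to $j'$ in $c'$. In both cases the shift is feasible, moves the children by at most $4\eta$, and lowers $\|\delta\|$ by $2\eta$. This contradicts minimality.

Comparing with the choice $y=y^0$ gives $\sum_c\|y(c)-v(c)\|\le4A+3\|y(p)-v(p)\|$. Multiply by $\lambda_p$ and sum over $p$. Since edge lengths drop by a factor $4$, we get $\cost_u(y)\le4\LB(s)+3\lambda_u\|t-v(u)\|+\frac34\cost_u(y)$.
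\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Call a nonnegative integer vector $q$ \emph{central} if $\|q\|\le n$ and $q$ is within distance $R$ of $\|q\|\,t/\|t\|$. There are $k^{O(\ell)}n$ central vectors. Apply Claim~\ref{clm:round} to $y(i)=s^*(i)\,t/\|t\|$. This gives a fair assignment with sizes $s^*$ and total $t$ whose sum over every set of leaves is central.

Run a bottom-up dynamic program that adds the children of a node one at a time and keeps only central partial sums. Among the fair assignments with total $t$ that it considers, it finds one whose size vector $s$ minimizes $\LB$. Thus $\LB(s)\le\opt(u,t)$, and we know an integer point of $P(s)$.

Minimize $\cost_u$ over $P(s)$ by linear programming. By Claim~\ref{clm:repair} and~\eqref{eq:top}, the minimum is at most $28\opt(u,t)$. Rounding by Claim~\ref{clm:round} adds at most $R\lambda_u(1+\frac14+\frac1{16}+\cdots)$.
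\end{proof}

\subsection{Dynamic Program}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
For each node $u$ and each $t\in F$ with $\|t\|\le n$ and $\|t-v(u)\|\le R$, we store an assignment with total $t$ and cost at most $C\opt(u,t)$, for an absolute constant $C$. Leaves are trivial. At an internal node we take the better of two candidates. The first is the output of Lemma~\ref{lem:coarse}. The second is the best combination of stored assignments of the children. We find it by adding children one at a time; all partial sums are within $kR$ of the corresponding sums of $v$.

Consider an optimal assignment $w^*$ for $(u,t)$. If some child $c$ has $\|w^*(c)-v(c)\|>R$, then $\opt(u,t)\ge R\lambda_u$. The first candidate then costs at most $C\opt(u,t)$, with $C$ determined by Lemma~\ref{lem:coarse}. Otherwise the second candidate costs at most $C\opt(u,t)$ by induction, because the edges from $u$ to its children are accounted for exactly. We output the entry for the root and $t=v(\mathrm{root})$. The total time is $k^{O(\ell)}\poly(n)$.
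\end{proof}

\section{Hardness}
We reduce from the following knapsack problem. Given nonzero vectors $a_1,\dots,a_N\in\Z_{\ge0}^m$, a vector $t\in\Z_{\ge0}^m$ and an integer $r\le N$, decide whether some $r$ of the vectors have sum at most $t$. Let $A=N+m+\|t\|+\sum_i\|a_i\|$, which we may assume is large.

\begin{lemma}\label{lem:gap}
For any integer $W\ge A^3$, one can build in time $\poly(W)$ an instance with $\ell=2m+2$ and $n=O(A^3W^2)$ such that $\OPT=O(A^2W)$ if the knapsack answer is yes, and no fair clustering costs less than $W^2$ if it is no.
\end{lemma}
\begin{proof}
\emph{Groups.} Let $S=3AW^2$ and $\theta_j=(m+1+j)S$ for $0\le j\le m$. A group with \emph{threshold} $\theta$ has $\alpha=1/\theta$ and $\beta=1$. We use \emph{token} groups $j=0,\dots,m$ with thresholds $\theta_j$, \emph{cap} groups $j=1,\dots,m$ with thresholds $\theta_j+W$, and one unconstrained \emph{filler} group. All cluster sizes below lie in $(0,2\theta_0]$. Such a cluster requires one point from a group if its size is at most that group's threshold, and two points otherwise.

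\emph{Locations.} Item $i$ has a gadget. It consists of one \emph{donor} location with $\theta_0+\|a_i\|W$ points and, for each $j\ge1$, exactly $a_{ij}$ \emph{receiver} locations of type $j$ with $\theta_j$ points each. Locations are at distance $1$ within a gadget and at distance $W$ otherwise. Let $k\le A$ be the number of locations. (To avoid coincident points, put those at one location at distance $1/n$; this changes any cost by at most $1$.)

The number of points of each token or cap group is the total that the locations require at these sizes, with two changes. Token group $0$ has $r$ points fewer, and token group $j\ge1$ has $t_j$ points more. These $P=O(A^2)$ points are placed arbitrarily, and all others are filler.

\emph{Yes instances.} Shrink the donors of the $r$ chosen items to size $\theta_0$, and enlarge each of their receivers by $W$. The requirement for token group $0$ falls by $r$. The requirement for token group $j$ rises by at most $t_j$, and the cap requirements do not change. So all requirements can be met. We move at most $P$ non-filler points, then at most $P$ filler points to restore the original sizes, and finally at most $AW$ filler points inside gadgets. The cost is at most $(2P+A)W$.

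\emph{No instances.} Suppose a fair clustering costs less than $W^2$. Then every location has exactly one center. Each cluster size differs from the size of its location by less than $W^2$, and the total size of each gadget changes by less than $W$. Consequently a donor can cross only the threshold $\theta_0$, and a receiver of type $j$ only $\theta_j$ and $\theta_j+W$. In particular, no requirement decreases except those for token group $0$.

The cap groups have no spare points, so each receiver gains at most $W$ points. Token group $0$ is short by $r$, so at least $r$ donors shrink to size at most $\theta_0$. In the gadget of such a donor $i$, the $\|a_i\|$ receivers together gain more than $(\|a_i\|-1)W$ points. Hence each of them grows and requires one more token of its type. The vectors $a_i$ of these donors therefore sum to at most $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
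With $W=A^c$ and $c=c(\eps)$ large, the gap in Lemma~\ref{lem:gap} exceeds $n^{1/2-\eps}$, and $n=\poly(A)$.

Take a 1-in-3-SAT formula with $\nu$ variables and clauses in total. This problem is NP-hard and, under ETH, has no $2^{o(\nu)}$-time algorithm~\cite{Sch,IPZ}. The items are the literals, and $r$ is the number of variables. Each variable and each clause gives a constraint: exactly one of its at most three literals is chosen. Split the constraints into $q$ blocks of size at most $\lceil\nu/q\rceil$, and read each block as a number in base $4$. No carries occur, so the constraints become one equation $\sum b_i=\tau$ in $\Z^q$, with entries below $\Lambda=4^{\lceil\nu/q\rceil}$. Put $a_i=(b_i,\Lambda\mathbf1-b_i)$ and $t=(\tau,r\Lambda\mathbf1-\tau)$.

This is an equivalent knapsack instance, and it gives $\ell=4q+2$ and $n=2^{O(\nu/q)}\poly(\nu)$. Taking $q=\nu$ proves NP-hardness. Taking $q$ to be a large constant, an $h(\ell)n^{o(\ell)}$-time algorithm would solve 1-in-3-SAT in time $O(2^{\delta\nu})$ for every $\delta>0$.
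\end{proof}

\section{Special Case of Exact Fairness}
\subsection{Flows Modulo One}
Let $b$ assign a \emph{charge} to each vertex of a graph. All charges in this section are multiples of $1/f$. A flow is \emph{$b$-feasible} if $\partial\varphi-b$ is integral, and $\opt(b)$ is the least cost of such a flow. Let $\langle t\rangle$ be the distance from $t$ to the nearest integer.

Changing a flow by integers preserves feasibility, so we may always reduce its values to $[-\frac12,\frac12]$. In particular, a tree $T$ of integral total charge carries a feasible flow of cost at most $|T|/2$. Some optimal flow is supported on a forest and has values that are multiples of $1/f$.

\begin{theorem}\label{thm:mod}
Given a graph $G$ with unit edge lengths and charges $b$ that admit a feasible flow, one can find in randomized polynomial time a $b$-feasible flow of expected cost $O(\opt(b))$.
\end{theorem}

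\begin{proof}[Proof of Theorem~\ref{thm:exact} from Theorem~\ref{thm:mod}]
We use Claim~\ref{clm:cons}. The fair profiles are the nonnegative integer multiples of $(f_1,\dots,f_\ell)$, so a solution is a vector $z\in\Z_{\ge0}^L$ with sum $n/f$. Let $z^*$ be an optimal solution, of cost $c^*$, and put $b(u)=\|v(u)\|/f$. Adding the flows of all groups shows that $\opt(b)\le\EMD(b-z^*)\le c^*/f$.

Conversely, let $\varphi$ be $b$-feasible, and write $b-\partial\varphi=z^+-z^-$ in terms of its positive and negative parts. The flow $\varphi$ transports $b+z^-$ onto $z^+$. Hence $z^-$ can be transported into $z^+$ at cost at most $|\varphi|$, and this can be done integrally. Cancelling the matched units leaves a solution $z$ with $\EMD(b-z)\le2|\varphi|$. Its cost is at most $c^*+f\EMD(z^*-z)\le2c^*+2f|\varphi|$.

It remains to obtain unit lengths. Guess the length $D$ of the longest edge of an optimal forest flow, so that $\opt(b)\ge D/f$. Delete all longer edges and round the remaining lengths up to multiples of $D/(kf)$. This at most doubles the optimum. Subdivide into edges of length $D/(kf)$, giving the new vertices charge zero. The graph has polynomial size because $f\le n$. A feasible flow is constant modulo one along each subdivided edge, so it maps back at no extra cost.
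\end{proof}

Theorem~\ref{thm:mod} follows from two lemmas, proved in the next two subsections. In both, $G$ has unit lengths, and $G/B$ denotes $G$ with the edges of $B$ contracted.

\begin{lemma}\label{lem:forest}
There are a constant $c_1$ and a randomized polynomial-time algorithm that, given $G$ and a flow $\varphi$, outputs a forest $B$ with $\E|B|\le c_1|\varphi|$ and the following property. For every flow $\varphi^*$ such that $\partial\varphi-\partial\varphi^*$ is integral,
\[
\E\,\EMD_{G/B}(\partial\varphi)\le\tfrac12|\varphi|+c_1|\varphi^*|.
\]
\end{lemma}

\begin{lemma}\label{lem:solve}
For every $\eps>0$ there is a constant $c_2$ such that the following holds. Given $G$, charges $b$, and a forest $B$ on all vertices of $G$ with integral total charge on every component, one can find in expected polynomial time a $b$-feasible flow of cost at most $c_2\opt(b)+\eps|B|$.
\end{lemma}

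\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Let $\varphi$ be $b$-feasible with cost $g$, and let $\varphi^*$ be optimal. Apply Lemma~\ref{lem:forest}, contract the forest, and replace the flow by a cheapest flow with the same net outflows in the contracted graph. Do this $t$ times, always comparing with the image of $\varphi^*$. Let $B$ be the union of the forests and $\psi$ the last flow, viewed as a flow in $G$. Then
\[
\E|\psi|\le2^{-t}g+2c_1\opt(b),\qquad\E|B|\le2c_1g+2c_1^2t\opt(b).
\]

The charges $b'=b-\partial\psi$ have an integral total on each component of $B$, and $\opt(b')\le\opt(b)+|\psi|$. Apply Lemma~\ref{lem:solve} to $b'$ with $\eps=1/(8c_1)$, and add $\psi$ to the result. Choose the constant $t$ so that $(1+c_2)2^{-t}\le\frac14$. We obtain a $b$-feasible flow of expected cost at most $g/2+O(\opt(b))$.

If $b$ is integral, the zero flow is optimal. Otherwise $\opt(b)\ge1/f$. Starting from a flow on a spanning forest, $O(\log(f|G|))$ repetitions then give expected cost $O(\opt(b))$. The algorithm can be cut off after polynomial time, returning the initial flow, at a negligible expected loss.
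\end{proof}

\subsection{Finding a Cheap Forest}
We prove Lemma~\ref{lem:forest}. The algorithm packs long paths into $\varphi$, samples some of them, and connects the samples by Theorem~\ref{thm:pc}. The sampling is in the spirit of sample-and-augment algorithms for rent-or-buy~\cite{GKPR}. We use small constants $\eps,\theta,\eta$ and large constants $K_0,K,C$, all fixed at the end. Put $x_e=|\varphi_e|$ and $\bar g=|\varphi|+|\varphi^*|$.

\paragraph{The algorithm.}
Each edge starts with residual capacity $x_e$. It is \emph{open} while this is positive and \emph{closed} otherwise. Open edges have \emph{weight} $\theta$ and closed edges have weight $1$. Distances always refer to the unit lengths.

We run one phase for each power of two $r$, in decreasing order, from the first one exceeding the number of vertices down to $1$. Phase $r$ repeats the following step while some two vertices at distance $r$ are joined by a path of weight at most $r/2$. Take a minimum-weight path $P$ between them, let $\omega_P$ be the least residual capacity of its open edges, and subtract $\omega_P$ from these capacities. We say that $P$ has \emph{scale} $r$ and \emph{uses} these edges. Each step closes an edge. The packing has three properties.
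\begin{enumerate}
\item[(P1)] A path of scale $r$ has at least $r$ edges, of which at most $r/2$ were closed. Hence $\sum_P\omega_P|P|\le2|\varphi|$.
\item[(P2)] A packed path has at most $2\rho/\theta+1$ vertices in any ball of radius $\rho$. Indeed, by minimality, its part between the first and last such vertices had weight at most $2\rho$.
\item[(P3)] After phase $r$, every path between vertices at distance $r$ has weight more than $r/2$. For each edge $e$ closed at that time, $x_e$ is the sum of $\omega_P$ over the paths of scale at least $r$ that use $e$.
\end{enumerate}

Draw independent Poisson variables $N_P$ with means $K\omega_P$, and call $P$ \emph{sampled} if $N_P>0$. Let $B$ be the forest of Theorem~\ref{thm:pc} for the potentials $\pi(u)=C\sum_{P\ni u}N_P$. By (P1), $\E|B|\le8CK|\varphi|$.

\paragraph{Step 1: Demands.}
The flow $h=\varphi-\varphi^*$ has integral net outflows. So there is an integral flow $\chi$ with $\partial\chi=\partial h$ and $|\chi|\le|h|\le\bar g$. Give potential $K_0$ to every endpoint of an edge used by $\chi$, and potential zero to all other vertices. Let $H$ be the resulting forest of Theorem~\ref{thm:pc}. Then $|H|\le4K_0\bar g$, and $H$ does not depend on the sample.

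The arcs of $h$ and the reversed arcs of $\chi$, kept distinct, form a circulation. Decompose it into simple cycles $Z$ with coefficients $m_Z$, so that $\sum_Zm_Z|Z|\le2\bar g$. For each $Z$, take the set $Q$ that Theorem~\ref{thm:pc} gives for the subgraph $Z$, and cut $Z$ at its vertices outside $Q$. All these vertices lie in one component of $H$. Discard the pieces that consist of a single $\chi$-arc. Every remaining $\chi$-arc has an endpoint in $Q$, so at most $2|Z|/K_0$ of them remain.

Next discard the closed pieces, which have no net outflow. Call the other pieces \emph{demands} $R_j$, and let $m_j$ be the coefficient of the cycle containing $R_j$. Let $y_e$ be $|\varphi^*_e|$ plus the total coefficient of the $\chi$-arcs on $e$ that survived the first discarding. Then
\begin{equation}\label{eq:load}
\|y\|\le|\varphi^*|+4\bar g/K_0,\qquad\sum_{j:\,e\in R_j}m_j\le x_e+y_e.
\end{equation}
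For $K_0\ge4$ this gives $\sum_jm_j|R_j|\le2\bar g$. Moreover, $\partial\varphi-\sum_jm_j\partial R_j$ is the net outflow of a flow of cost at most $\|y\|$. Let $D_j$ and $D'_j\le D_j$ be the distances between the ends of $R_j$ in $G$ and in $G/B$. It follows that
\begin{equation}\label{eq:emd}
\EMD_{G/B}(\partial\varphi)\le\|y\|+\sum_jm_jD'_j.
\end{equation}

\paragraph{Step 2: Packed paths near the ends of demands.}
Let $r_j$ be the largest power of two not exceeding $\max(1,\eps D_j)$. Thus $r_j\le D_j\le2r_j/\eps$ and $r_j-1\le\eps D_j$. Call demand $j$ \emph{cheap} if
\[
|R_j|\ge\frac{r_j}{4\theta}\qquad\text{or}\qquad\sum_{e\in R_j}\frac{y_e}{x_e+y_e}\ge\frac{r_j}8.
\]
By~\eqref{eq:load}, cheap demands contribute at most $\frac{16}\eps(\theta\bar g+\|y\|)$ to $\sum_jm_jD_j$. From now on we consider only the other demands.

Each demand $j$ has two \emph{ends} $a$; ends of different demands count as distinct even at the same vertex. Put $r_a=r_j$, and give $a$ the \emph{mass} $\mu_a=m_jr_j$. The total mass is at most $4\bar g$.

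Follow $R_j$ from $a$ until it first reaches distance $r_a$ from $a$. This subpath has fewer than $r_a/(4\theta)$ edges. By (P3), more than $r_a/4$ of them are closed after phase $r_a$. For each such edge $e$, let $u$ be its endpoint reached first. For every path $P$ of scale at least $r_a$ that uses $e$, set $s(a,P,u)=m_j/(x_e+y_e)$. All other values of $s$ are zero. Then:
\begin{enumerate}
\item[(S1)] $\sum_{P,u}\omega_Ps(a,P,u)\ge\mu_a/8$, by (P3) and because $j$ is not cheap.
\item[(S2)] $\sum_as(a,P,u)\le4$, by~\eqref{eq:load}, since $P$ has at most two edges at $u$.
\item[(S3)] If $s(a,P,u)>0$, then $u\in P$, $d(a,u)\le r_a-1$ and $|P|\ge r_a$.
\end{enumerate}

Call a sampled path $P$ \emph{adjacent} to a component $A$ of $H$ if $s(a,P,u)>0$ for some end $a$ in $A$ and some $u$. Both ends of a demand lie in the same component, so $r_a\le|A|$. By (S3), the distance from $P$ to $A$ is then at most $\min(|P|,|A|)$.

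Let $H'$ consist of $H$, the sampled paths, and shortest connecting paths for a spanning forest of this adjacency relation. Root that forest and charge each connection to its child. This gives $\E|H'|\le2|H|+4K|\varphi|$. Let $Q$ now be the set that Theorem~\ref{thm:pc} gives for $B$ and the subgraph $H'$.

\paragraph{Step 3: Grouping the ends.}
We use a Calder\'on--Zygmund stopping-time argument. In each component $A$ of $H$ that contains an end, give every vertex as its \emph{position} the time of its first visit in an Euler tour. Distances are at most differences of positions. Extend the range $\{0,\dots,2|A|-1\}$ to have size a power of two. These ranges have total size at most $4|H|$. Let $J_a$ be the dyadic interval of size $r_a$ that contains the position of $a$.

Scan all dyadic intervals in order of increasing size. \emph{Select} an interval $I$ if the unassigned ends with $J_a\subseteq I$ have total mass $\mu(I)\ge\eta|I|$, and assign these ends to $I$. This procedure does not depend on the sample. A selected interval is \emph{live} if $s(a,P,u)>0$ for some end $a$ assigned to it, some sampled $P$ and some $u\notin Q$. Otherwise it is \emph{dead}. An end $a$ is \emph{served} if $J_a$ contains or equals a live interval.

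By (S3), a served end of demand $j$ is within distance $2(r_j-1)\le2\eps D_j$ of a vertex $u\notin Q$ that is connected in $H'$ to the end's component. If both ends are served, their two vertices are connected in $H'$ and hence in $B$. In that case $D_j'\le4\eps D_j$. Otherwise $m_jD'_j\le2\mu_a/\eps$ for an unserved end $a$. It remains to bound the unserved mass.

\begin{claim}\label{clm:unserved}
The unserved ends have total mass at most $4\eta|H|+2\sum_{I\text{ dead}}\mu(I)$.
\end{claim}
\begin{proof}
Ends assigned to dead intervals account for one copy of the sum. Now fix a live interval $I$ and consider the unserved ends assigned to it. Treat the never-assigned ends of each component in the same way, with $I$ a virtual interval above its whole range. The \emph{children} of $I$ are the maximal selected intervals properly below it.

For these ends, $J_a$ is not selected and lies in no child of $I$. Let $J$ be a maximal interval among their $J_a$. The ends under consideration with $J_a\subseteq J$ were unassigned when $J$ was scanned, so their mass is less than $\eta|J|$. The interval $J$ contains no live interval. It therefore consists of dead children of $I$ and of positions of $I$ that lie in no child.

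Summing over all $I$ and $J$ counts each dead interval at most once as a child, and each position at most once as uncovered. The total is at most $4\eta|H|+\eta\sum_{I'\text{ dead}}|I'|$, and $\eta|I'|\le\mu(I')$.
\end{proof}

\begin{claim}\label{clm:dead}
If $K\ge K_0$, then $\E\sum_{I\text{ dead}}\mu(I)=O\bigl(\frac1{\theta\eta K}+\frac1C\bigr)\bar g$.
\end{claim}
\begin{proof}
For a selected interval $I$, let $s(I,P)$ be the sum of $s(a,P,u)$ over all $u$ and all ends $a$ assigned to $I$. Put $Y_I=\sum_PN_Ps(I,P)$. By (S1), $\E Y_I\ge K\mu(I)/8$.

All vertices $u$ contributing to $Y_I$ lie in one ball of radius $2|I|$. By (P2) and (S2),
\[
s(I,P)\le20|I|/\theta\le20\mu(I)/(\theta\eta).
\]
Since $\mathrm{Var}\,Y_I\le\max_Ps(I,P)\cdot\E Y_I$, Chebyshev's inequality gives $\Pr[Y_I<K\mu(I)/16]\le640/(\theta\eta K)$. The intervals for which this event occurs therefore have expected total mass $O(\bar g/(\theta\eta K))$.

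Every other dead interval has $\mu(I)\le16Y_I/K$. For a dead interval, only vertices of $Q$ contribute to $Y_I$. So (S2) gives $\sum_{I\text{ dead}}Y_I\le4\pi(Q)/C\le4|H'|/C$. Finally, $\E|H'|=O(K\bar g)$.
\end{proof}

Combining \eqref{eq:load}, \eqref{eq:emd}, the bound for cheap demands and the two claims, we obtain
\[
\E\,\EMD_{G/B}(\partial\varphi)\le O\Bigl(\frac{|\varphi^*|}\eps\Bigr)+O(\bar g)\Bigl(\eps+\frac1\eps\Bigl(\theta+\frac1{K_0}+\eta K_0+\frac1{\theta\eta K}+\frac1C\Bigr)\Bigr),
\]
with absolute implied constants. Choose first $\eps$, then $\theta$ and $K_0$, then $\eta$, and finally $K$ and $C$, so that the second term is at most $\bar g/2$. This proves Lemma~\ref{lem:forest}.\qed

\subsection{Instances Spanned by a Cheap Forest}
We prove Lemma~\ref{lem:solve}. First we split the instance into independent parts, each spanned by one tree. Theorem~\ref{thm:pc} was introduced in~\cite{BHM} for a similar purpose.

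Apply Theorem~\ref{thm:pc} in $G/B$, giving each component $\Gamma$ of $B$ the potential $|\Gamma|$, and add the output to $B$. We obtain trees $T_i$ of total length at most $3|B|$ whose vertex sets $V_i$ partition the vertices of $G$. Each $V_i$ has integral total charge. Let $\opt_i$ be the optimum for the charges on $V_i$, in the complete graph on $V_i$ with the distances of $G$.

\begin{claim}\label{clm:split}
$\sum_i\opt_i\le6\opt(b)$.
\end{claim}
\begin{proof}
An optimal flow has integral net outflows in $G/B$. Subtract a cheapest integral flow in $G/B$ with the same net outflows. The result is a $b$-feasible flow $\varphi$ of cost at most $2\opt(b)$ that is a circulation in $G/B$. Decompose this circulation into simple cycles, including loops.

For each cycle $Z$, take the set $Q$ of Theorem~\ref{thm:pc}. The components $\Gamma\notin Q$ on $Z$ lie in a single $V_i$. For each $\Gamma\in Q$ on $Z$, let $P_\Gamma$ be the path in $\Gamma$ from the vertex where $Z$ enters to the vertex where it leaves. These paths have total length at most $|Z|$. In $G$, write
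\[
Z=\Bigl(Z+\sum_\Gamma P_\Gamma\Bigr)-\sum_\Gamma P_\Gamma.
\]
The bracket has net outflows in a single $V_i$. So does each $P_\Gamma$, and so does the flow of $\varphi$ on each edge of $B$. Grouping the terms by $i$ gives flows of total cost at most $3|\varphi|$, where the $i$th has net outflow $\partial\varphi$ on $V_i$ and zero elsewhere. Shortcutting their paths gives flows in the complete graphs.
\end{proof}

For a vertex set $S$, let $\delta(S)$ be the set of edges leaving it. For every feasible flow $\varphi$, the weights $x_e=|\varphi_e|$ satisfy
\begin{equation}\label{eq:cut}
x(\delta(S))\ge\langle b(S)\rangle\qquad\text{for all }S.
\end{equation}

\begin{claim}\label{clm:oracle}
Suppose we are given a graph with positive edge lengths, charges with integral total, a spanning tree $T$ of length at most $M$, and weights $x\ge0$ with $\sum_e\len(e)x_e\le U$, where $U,M>0$. In expected polynomial time, one can find either a set $S$ violating~\eqref{eq:cut} or a feasible flow of cost at most $O_\eps(U)+\eps M$.
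\end{claim}

\begin{proof}
\emph{Pivots.} To \emph{pivot} an edge $e\in\delta(S)$, add $\len(e)$ to the length of every other edge of $\delta(S)$ and contract $e$. Every cut of the new graph is a cut of the old one. We check~\eqref{eq:cut} for each set on which we pivot, and stop if it fails.

A feasible flow $\psi$ in the new graph extends to the old graph by a value $\psi_e\in[-\frac12,\frac12]$. Summing the net outflows over $S$ shows that $|\psi_e|\le\langle b(S)\rangle+\sum_{e'\in\delta(S)\setminus e}|\psi_{e'}|$. So undoing the pivot raises the cost by at most $\len(e)\,x(\delta(S))$. We call this the \emph{price} of the pivot. The pivot also raises $\sum\len\cdot x$ by at most its price.

We will find pivots of total price $O(U)$ after which some spanning tree has length at most $\frac34M$. Repeating this $O(\log(1/\eps))$ times, taking the flow on the last tree and undoing all pivots proves the claim.

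\emph{Choosing the pivots.} Let $\lambda=48U/M$. Independently for each edge $j$, sample a Poisson number of copies with mean $x_j/\lambda$. Call the copies \emph{links} and let $\Lambda$ be the set of links. Their expected total length is at most $M/48$.

For $e\in T$, let $S_e$ be a component of $T-e$. The \emph{signature} of $e$ is the set of links in $\delta(S_e)$, that is, the links whose tree path contains $e$. Group the tree edges into classes by signature. Pivot each edge $e$ with empty signature on $S_e$. In every other class choose a representative $e'$ with probability proportional to its length, and pivot each other edge $e$ of the class on $S_e\triangle S_{e'}$.

These cuts contain no links, and no tree edges other than $e$ and its representative. Hence the pivots do not interfere with one another, the links keep their lengths, and each representative acquires the length of its class.

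\emph{A shorter tree.} The representatives form a spanning tree $T'$ of length at most $M$. Their signatures are distinct and nonempty, so every cut with one or two edges of $T'$ contains a link. Thus $T'$ with two copies of every link is $3$-edge-connected. After doubling all its edges, it contains three edge-disjoint spanning trees, by the theorem of Nash-Williams and Tutte~\cite{NW,Tut}. If the links have total length at most $M/16$, one of these trees has length at most $\frac23(M+M/8)=\frac34M$.

\emph{The price.} We follow Haussler's leave-one-out argument~\cite{Hau}. Add a dummy element of length $M$, lying on no tree path, to the class with empty signature. For an edge $j$ and a class, let $p$ be the length of the part of the class on the tree path of $j$, and let $q$ be the length of the rest.

If the signature is nonempty, the expected length of the class's pivoted edges whose cuts contain $j$ is $2pq/(p+q)\le2\min(p,q)$. If it is empty, that length is $p=\min(p,q)$. Let $\sigma(j,\Lambda)$ be the sum of $\min(p,q)$ over all classes. The expected total price is at most
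\[
2\sum_jx_j\,\E\,\sigma(j,\Lambda)=2\lambda\,\E\sum_{j\in\Lambda}\sigma(j,\Lambda\setminus j).
\]
The equality follows from the identity $\E[N\,\Phi(N-1)]=\E N\cdot\E\,\Phi(N)$ for a Poisson variable $N$.

The last sum runs over the pairs of classes whose signatures differ in exactly one link, and adds the smaller of their two lengths. The endpoints of $s\ge1$ paths in a tree span a subtree with at most $4s-3$ segments between endpoints and branching vertices. So the signatures have at most $4s$ different restrictions to any $s$ links, and their VC-dimension is at most $4$. Orient the pairs by Theorem~\ref{thm:hlw} and charge each pair to its tail. The classes have total length at most $2M$, so the sum is at most $8M$.

The expected price is therefore at most $16\lambda M=768U$. By Markov's inequality, with probability at least $1/3$ the links have length at most $M/16$ and the price is at most $2304U$. We resample until both bounds hold.
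\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
We treat each $V_i$ separately, using the round-or-cut method (see, e.g.,~\cite{Li}). If its charges are integral, we use the zero flow. Otherwise, by trying all powers of two, we may assume that we know $U\in[2\opt_i,4\opt_i]$.

The weights $x\ge0$ that satisfy~\eqref{eq:cut} and $\sum\len\cdot x\le U$ form a polytope containing a cube of inverse-polynomial side. Run the ellipsoid method on it, with Claim~\ref{clm:oracle} as the separation oracle, for the tree $T_i$ and accuracy $\eps/3$. The polytope cannot be cut away, so within polynomially many steps the oracle returns a flow. Its cost is at most $O_\eps(\opt_i)+\eps|T_i|/3$. Route these flows along shortest paths in $G$, add them, and apply Claim~\ref{clm:split}.
\end{proof}

\section{Conclusions}\label{sec:conc}
An $O(\log k)$-approximation for fair representation $k$-median can be found in time $k^{O(\ell)}\poly(n)$, and under ETH the exponent cannot be reduced to $o(\ell)$. A polynomial-time constant factor for all instances is impossible unless $\mathrm{P}=\mathrm{NP}$. With randomization, it is achievable for all instances with exact constraints. We have not tried to optimize the constant, which is large.

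We leave open whether a ratio $o(\log k)$ is possible for general $\alpha,\beta$ when $\ell$ is fixed. Already for $\ell=2$, this would improve the long-standing $O(\log k)$ bound for soft uniform capacitated $k$-median~\cite{BCF,Vak}. Our argument for exact fairness uses the freedom to change a flow by integers, and we do not know a substitute for it under inequality constraints.

\end{document}
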